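\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Av}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal scale of quantum unique ergodicity]{The Optimal Scale of Quantum Unique Ergodicity for Degenerate Eisenstein Series on $GL(n)$}
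\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge7$ we prove that the degenerate Eisenstein series on $GL(n)$ with spectral parameter $t$ equidistributes at scale $r$ if and only if $r^{n-1}t^{n/2}\log t\to\infty$. For $3\le n\le 6$ we prove equidistribution at explicit polynomial scales.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
When a geodesic flow is ergodic, almost every trajectory divides its time among the regions of the manifold in proportion to their volumes. The quantum version of this statement is that the mass of Laplace eigenfunctions equidistributes along a subsequence of density one \cite{Sh,Co,Ze}. Quantum unique ergodicity (QUE), conjectured in negative curvature by Rudnick and Sarnak \cite{RS}, asks for the whole sequence. On the modular surface it is known for Hecke--Maass forms \cite{Li,So}, and Luo and Sarnak \cite{LS} proved its counterpart for the Eisenstein series.

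Zhang \cite{Zh} carried the theorem of Luo and Sarnak to $X_n=SL_n(\R)/SO(n)$. To $z=g\,SO(n)$ attach the lattice of row vectors $\Lambda=\Z^ng$. The degenerate Eisenstein series is the meromorphic continuation of
\begin{equation}\label{defE}
E(z,s)=E_{n-1,1}(z,s,1)=\frac12\sum_{v\in\Lambda\text{ primitive}}|v|^{-ns}.
\end{equation}
Let $\mu_{n,t}=|E(z,\frac12+it)|^2\,d\!\Vol(z)$. Zhang's theorem says that $\mu_{n,t}(A)$ is asymptotic to a constant times $\Vol(A)\log t$ for each \emph{fixed} compact Jordan measurable set $A$. Mean values and the quantum variance for fixed test functions were studied later by Chatzakos, Darreye and Kaneko \cite{CDK}.

The wavelength of $E(z,\frac12+it)$ is about $1/t$, so one may ask how fast $A$ can shrink. For $n=2$, equidistribution on balls of radius $t^{-\delta}$ was proved by Young \cite{Yo} for $\delta<1/9$ and by Humphries \cite{Hu} for $\delta<1/6$. Chatzakos, Frot and Raulf \cite{CFR} treated Bianchi manifolds. The papers \cite{Hu,CFR} also show that large values at special points obstruct equidistribution on very small balls. We know of no earlier result on shrinking sets for \eqref{defE} with $n\geq3$.

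In this paper we find the exact scale for every $n\ge7$. Let $\mathfrak p$ be the space of real symmetric $n\times n$ matrices of trace zero, and let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $A\subset\mathfrak p$ put $A_{g,r}=g\exp(rA)SO(n)\subset X_n$. Given $r=r(t)\in(0,1]$, we say that \emph{QUE holds at scale $r$} if, for every bounded Jordan measurable $A\subset \mathfrak p$ of positive measure,
\begin{equation}\label{que}
\mu_{n,t}(A_{g,r})=\Big(\frac1{\xi(n)}+o(1)\Big)\Vol(A_{g,r})\log t\qquad(t\to\infty)
\end{equation}
uniformly for $g$ in compact subsets of $SL_n(\R)$.

\begin{thm}\label{main}
Let $n\ge7$. Then QUE holds at scale $r$ if and only if
\begin{equation}\label{crit}
r^{n-1}\,t^{n/2}\log t\longrightarrow\infty .
\end{equation}
In particular it holds at scale $t^{-\delta}$ exactly when $\delta\le n/(2n-2)$.
\end{thm}

\begin{thm}\label{low}
Let $\delta_3=\frac14$, $\delta_4=\frac13$, $\delta_5=\frac{12}{23}$ and $\delta_6=\frac47$. For $3\le n\le6$ and $\delta<\delta_n$, QUE holds at every scale $r\ge t^{-\delta}$. For $n=5,6$ condition \eqref{crit} is still necessary.
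\end{thm}

\begin{rem}
The case $r=1$ gives Zhang's limit $\mu_{n,t}(A)/\mu_{n,t}(B)\to\Vol(A)/\Vol(B)$. Our improvement is in the scale, and we claim no rate in \eqref{que}. The leading constant is printed as $2/\xi(n)$ in \cite{Zh}. With the normalization \eqref{defE} we find $1/\xi(n)$, in agreement with the known value $6/\pi$ for $n=2$.
\end{rem}

\begin{rem}
We do not reach the exponent $n/(2n-2)$ for $n\le6$. For $n=3$ it would imply $E(z,\frac12+it)\ll t^{1/4+\eps}$ at every point, by \eqref{peak} below. For comparison, Blomer's bound \cite{Bl} in this case is $t^{1/2+\eps}$.
\end{rem}

\subsection{Strategy for the proof of Theorem \ref{main}}
We do not use the spectral decomposition. Put $T=nt$. Averaging $|E|^2$ over a ball of radius $r$ leads to sums
\[
\sum_{v,w\in\Lambda}(|v||w|)^{-n/2}(|w|/|v|)^{iT}
\]
over pairs with $|v||w|\ll T$ that make an angle $O(1/rT)$. The collinear pairs give the main term (Section 5). At the critical scale we must save a full factor $T$ on the other pairs, for every real lattice $\Lambda$ (Section 4). We write their sum as an integral of theta sums of genus two over a surface in the Siegel upper half space. Continued fractions fold this surface into a three-dimensional box with controlled multiplicity, and on the box we have a sharp moment bound (Section 2).

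Theta sums of genus one were applied to $E(z,s)$ by Blomer \cite{Bl}, who also discovered the values of size $t^{n/4-1/2}$ that are responsible for \eqref{crit}. The passage from theta sums to the geometry of numbers, and the separation argument of Lemma \ref{one}, follow Bentkus and G\"otze \cite{BG,Go}. The second half of the proof of Lemma \ref{moment} is the system of inequalities of Eskin, Margulis and Mozes \cite{EMM}; see \cite{BGHM} for sharp bounds of this type for $SL_2$. The folding is in the spirit of the second spacing problem of Bombieri and Iwaniec \cite{BI}.

\section{Lattices and Theta Sums}

Throughout, $n\ge 3$, and $\Lambda$ and its dual $\Lambda^*$ stay in a fixed compact set of unimodular lattices in $\R^n$. Implied constants may depend on this set and on $n$. We write $F\lesssim G$ for $F\ll_\eps T^\eps G$. When this symbol is used, all size parameters lie between two fixed powers of $T$. The letter $B$ denotes an arbitrarily large constant, and \emph{negligible} means $O(T^{-B})$.

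We use the following standard facts \cite{Ca}. A Euclidean lattice of rank $N$ with successive minima $\lambda_j$ has $\asymp\prod_j\max(1,\rho/\lambda_j)$ points in the ball of radius $\rho$ about $0$, and at most a constant times as many in any translate of this ball. The minima of the dual lattice satisfy $\lambda_j\lambda^*_{N+1-j}\asymp1$. The number of points in the unit ball is comparable to
\[
\alpha=\max_W d_W^{-1},
\]
where $W$ runs over sublattices of all ranks, $d_W$ is the covolume, and $d_{\{0\}}=1$. Finally, a symmetric convex set in $\R^2$ of area $a$ contains $O(1+a)$ primitive vectors of $\Z^2$.

\subsection{Some basic lemmata}
For $x\in\R$ and $y>0$ let $1/h(x,y)$ be the minimum of
\begin{equation}\label{form1}
y|u|^2+y^{-1}|u^*-xu|^2
\end{equation}
over nonzero $(u,u^*)\in\Lambda\times\Lambda^*$. Then $1\ll h(x,y)\ll y+1/y$. Let $\cN_x(U,V)$ be the number of nonzero $(u,u^*)$ with $|u|\le U$ and $|u^*-xu|\le V$.

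\begin{lem}\label{one}
\begin{enumerate}
\item $\cN_x(U,V)\ll (UV)^n+\big(UV\,h(x,V/U)\big)^{n/2}$.
\item The set of $|x|\le x_0$ for which $\cN_x(U,V)$ counts a pair with $u\ne0$ and $u^*\ne0$ has measure $O(x_0UV)$.
\item If $x_0\gg1$ and $y\ll1$, the set of $|x|\le x_0$ with $h(x,y)>\eta$ has measure $O(x_0/\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The symplectic form $u\cdot u'^*-u'\cdot u^*$ identifies the lattice $\Lambda\times\Lambda^*$, with the norm \eqref{form1}, isometrically with its dual. So $\lambda_j\lambda_{2n+1-j}\asymp1$. Pairing the minima, a ball of radius $\rho\ge\lambda_1$ contains $O((\rho^2+\rho/\lambda_1)^n)$ points. Take $y=V/U$ and $\rho^2=2UV$.

(2) We may assume that $U\gg1$ and that $UV$, hence $V$, is small. Restrict $u$ to a dyadic range $|u|\asymp U'$ and to one of $O(1)$ narrow cones. Since $u^*\neq0$ we have $x_0U'\gg1$. If $x,x'$ both occur, then
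\[
u\cdot u'^*-u'\cdot u^*=(x'-x)\,u\cdot u'+O(U'V)
\]
is an integer. Hence either $|x-x'|\ll V/U'$ or $|x-x'|\gg U'^{-2}$. The measure is therefore $\ll(1+x_0U'^2)V/U'\ll x_0U'V$, and we sum over $U'$.

(3) We may assume that $\eta$ is large. Put $U=(\eta y)^{-1/2}$ and $V=(y/\eta)^{1/2}$. A minimal vector has $u\ne0$, because $V$ is small. If $u^*=0$ then $|x|\ll V\ll UV$. Otherwise (2) applies.
\end{proof}

For a symmetric $m\times m$ matrix $X$ and $S\in\R^{m\times n}$ write $X[S]=\tr(S^tXS)$. A point $Z=X+iY$ of the Siegel upper half space of genus $m$ defines the norm
\begin{equation}\label{norm}
\|(S,S^*)\|_Z^2=Y[S]+Y^{-1}[S^*-XS].
\end{equation}
Take $m=2$. Define the \emph{height} $H(Z)=\alpha^{1/n}$ by means of the lattice $\Lambda^2\times(\Lambda^*)^2$ with this norm. By a \emph{theta sum} we mean
\[
\Theta(Z)=(\det Y)^{n/4}\sum_{S\in\Lambda^2}\Phi(Y^{1/2}S)\,e^{\pi iX[S]},
\]
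where $\Phi$ lies in a bounded subset of $C_c^\infty(\R^{2\times n})$ and \emph{vanishes on the matrices of rank at most one}. A change of basis in $GL_2(\Z)$ preserves $H$ and the class of theta sums. This class is also preserved when $Y$ is replaced by a comparable form. The height changes by a bounded factor under such a replacement, and also when a form that is $O(Y)$ is added to $X$.

For $Y=\diag(1/A_1,1/A_2)$ put
\begin{equation}\label{UV}
U=A_1^{1/2},\quad V=A_2^{-1/2}+|X_{22}|A_2^{1/2},\quad h=h(X_{12},V/U),\quad H^*=\min(H,\,UV+h).
\end{equation}
Adding a form that is $O(Y)$ to $X$ changes $V$ by a bounded factor and $X_{12}$ by $O(V/U)$. So it changes $H^*$ by a bounded factor as well.

\begin{lem}\label{weyl}
For every $Z$ we have $\Theta(Z)\ll H(Z)^{n/2}$. If $Y$ is diagonal, then
\[
H(Z)\ll UV+(UV)^{-1}+h,\qquad \Theta(Z)\ll H^*(Z)^{n/2}.
\]
\end{lem}

\begin{proof}
In $|\Theta|^2$ write the two variables as $S'+S$ and $S'$, and apply Poisson summation in $S'$. This gives $|\Theta|^2\ll\sum_{S,S^*}(1+\|(S,S^*)\|_Z)^{-B}\ll H^n$.

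Now let $Y$ be diagonal, and let $u,v$ and $u^*,v^*$ be the rows of $S$ and $S^*$. On the unit ball we have $|u|\le U$ and $|v^*-X_{12}u|\le V$. The difference of two points of the ball with the same $(u,v^*)$ has $|v|\ll1/V$ and $|u^*-X_{12}v|\ll1/U$. Hence
\begin{equation}\label{fibre}
H^n\ll\big(1+\cN_{X_{12}}(U,V)\big)\big(1+\cN_{X_{12}}(1/V,1/U)\big),
\end{equation}
and Lemma \ref{one}(1) gives the bound for $H$.

Only terms with $u\ne0$ occur in $\Theta$. Apply Poisson summation in $v$. We bound the resulting integrals by partial integration if $|X_{22}|A_2\le1$, and by stationary phase otherwise. In both cases
\[
\Theta\ll (UV)^{-n/2}\sum_{0<|u|\ll U}\ \sum_{v^*\in\Lambda^*}\Big(1+\frac{|v^*-X_{12}u|}{V}\Big)^{-B}\ll (UV+h)^{n/2},
\]
again by Lemma \ref{one}(1).
\end{proof}

\subsection{Moments of the height}

\begin{lem}\label{moment}
Let $m\in\{1,2\}$ and $p=(m+1)/n$. Consider the orthogonal sum of $(\R^{m\times n})^2$, with the norm \eqref{norm}, and a fixed Euclidean space of dimension at most $2n$. For any lattice in this space and $0<y\le1$,
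\[
\int_{|X_{ij}|\le1/2}\alpha(X+iyI)^p\,dX\ll_\eps y^{-\eps}\alpha(iI)^p,
\]
with a constant independent of the lattice.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the cube $|X_{ij}|\le1$. We first treat a single sublattice $W$. Let $X,X'\in\mathcal C$, let $Z=X+iyI$ and $Z'=X'+iyI$, and put
\[
Z''=\tfrac12(X+X')+iY'',\qquad Y''=\big(\tfrac14(X-X')^2+y^2I\big)^{1/2}.
\]
There is a basis in which the squared norms at $Z,Z',Z''$ are all diagonal, and the coefficients at $Z''$ are the geometric means of those at $Z$ and $Z'$. Indeed, after diagonalizing $X-X'$, this is the fact that $i\sqrt{d^2+y^2}$ is the hyperbolic midpoint of $\pm d+iy$. Cauchy--Schwarz in Pl\"ucker coordinates gives $d_W(Z'')^2\le d_W(Z)d_W(Z')$.

Up to bounded factors, the passage from $iI$ to $Z''$ shrinks $n$ coordinates by $y_j^{1/2}$ for each eigenvalue $y_j$ of $Y''$, and shrinks no others. So $d_W(Z'')\gg(\det Y'')^{n/2}d_W(iI)$, and
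\begin{equation}\label{twopoint}
d_W(Z)\,d_W(Z')\gg\big(|\det(X-X')|+y^m\big)^n\,d_W(iI)^2 .
\end{equation}

Let $\mathcal X_\delta$ be the set of $X\in\mathcal C$ with $d_W(X+iyI)\le\delta^nd_W(iI)$. By \eqref{twopoint} it is empty unless $\delta\gg y^{m/2}$, and $\det(X-X')\ll\delta^2$ for any two of its points. We claim that its measure is $O(\delta^{m+1})$. This is clear for $m=1$. For $m=2$, the determinant is a nondegenerate quadratic form in three variables. Take a simplex with vertices in $\mathcal X_\delta$. The three edges at a vertex have, for this form, a Gram matrix with entries $O(\delta^2)$. Hence the simplex has volume $O(\delta^3)$. A compact set lies in a bounded dilate of its largest inscribed simplex (or in a plane), and the claim follows. Summing over dyadic $\delta$,
\begin{equation}\label{single}
\int_{\mathcal C}d_W(X+iyI)^{-p}\,dX\ll\log(2/y)\,d_W(iI)^{-p}.
\end{equation}

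Now fix a large $b\geq 3$ and take $y=1/b$. There is $\omega=\omega(b)$ such that no covolume changes by more than a factor $\omega$ between $iI$ and $X+iyI$. Let $N$ be the rank of the lattice, and let $\alpha_k$ be the maximum of $1/d_W$ in rank $k$. Suppose that $\alpha_k(iI)$ is attained at $W$. If every other primitive $W'$ of rank $k$ has $d_{W'}(iI)>\omega^2d_W(iI)$, then $W$ remains extremal and \eqref{single} applies. Otherwise the inequality $d_{W\cap W'}d_{W+W'}\le d_Wd_{W'}$ gives $\alpha_k^2\le\omega^2\alpha_{k-l}\alpha_{k+l}$ at $iI$, for some $l\ge1$. So the mean of $\alpha_k(X+iyI)^p$ over $\mathcal C$ is at most the value at $iI$ of
\[
C(\log b)\,\alpha_k^p+\omega^{2p}\max_{l\ge1}(\alpha_{k-l}\alpha_{k+l})^{p/2},
\]
where $C$ does not depend on $b$.

Put $f=\sum_k\eta^{k(N-k)}\alpha_k^p$. The exponent $k(N-k)$ exceeds the mean of its values at $k\pm l$ by $l^2$. Thus, if $\eta=\eta(b)$ is small, the mean of $f(X+iI/b)$ is at most $2C(\log b)f(iI)$. A substitution $Z\mapsto X_0+aZa^t$ amounts to a change of lattice, so we may iterate. For independent uniform $X_1,\dots,X_j\in\mathcal C$, the mean of
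\[
f(X_1+b^{-1}X_2+\dots+b^{1-j}X_j+ib^{-j}I)
\]
is at most $(2C\log b)^jf(iI)$. The real part here has constant density $1/\Vol(\mathcal C)$ on the cube $|X_{ij}|\le\frac12$. It remains to choose $b$ with $2C\log b\le b^\eps$, and $j$ with $b^{-j}\asymp_b y$.
\end{proof}

Let $y\ll1$ and $Y_0=\diag(a_1,a_2)$. Let $\mathcal R$ be a box whose side in the variable $X_{ij}$ is $\gg\sqrt{a_ia_j}$, and let $J$ be an interval of length $\gg1$. Cutting $\mathcal R$ and $J$ into cells and applying the lemma on each cell, we obtain
\begin{align}
\int_{\mathcal R}H(X+iyY_0)^3\,dX&\lesssim\int_{\mathcal R}H(X+iY_0)^3\,dX,\label{third}\\
\int_JH(X+i\diag(y,a_2))^2\,dX_{11}&\lesssim\int_JH(X+i\diag(1,a_2))^2\,dX_{11}.\label{second}
\end{align}

\begin{prop}\label{box}
Let $L,\kappa\ge1$ and $\Delta\gg\kappa$, and let $Y=\diag(\kappa/\Delta,1/(\kappa\Delta))$. Then
\[
\int_{X_{11},X_{12}\ll L,\ X_{22}\ll L/\kappa}H^*(X+iY)^3\,dX\lesssim L^3 .
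\]
\end{prop}

\begin{proof}
We begin with an estimate for any diagonal imaginary part and fixed $X_{22}$. In the notation \eqref{UV},
\begin{equation}\label{slice}
\iint_{X_{11},X_{12}\ll L}(H^*)^3\,dX_{11}\,dX_{12}\lesssim L^2V^{-2}\qquad\text{if }U\gg1\text{ and }UV\ll1 .
\end{equation}
Indeed, Lemma \ref{weyl} gives $H(X+i\diag(1,1/A_2))\ll1/V$. So $\int H^2dX_{11}\lesssim LV^{-2}$ by \eqref{second}. Also $H^*\ll h$, where $h$ does not depend on $X_{11}$, and $\int h\,dX_{12}\lesssim L$ by Lemma \ref{one}(3).

We now distinguish three ranges of $X_{22}$. If $|X_{22}|\le1/\Delta$, then \eqref{slice} applies to $Y$ itself. Since $\int_\R V^{-2}dX_{22}=2$, this range contributes $\lesssim L^2$.

Next let $x\le|X_{22}|\le2x$ with $1/\Delta\le x\le1/\kappa$. Use \eqref{third} with $Y_0=x\Delta Y=\diag(x\kappa,x/\kappa)$. At $Y_0$ we have $V\asymp 1/U=(x\kappa)^{1/2}$, so $H\asymp H^*$ there by Lemma \ref{weyl}. By \eqref{slice} each dyadic $x$ contributes $\lesssim xL^2/(x\kappa)\le L^2$.

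Finally let $|X_{22}|\ge1/\kappa$. Use \eqref{third} with $Y_0=\diag(1,\kappa^{-2})$. In the unit ball at $X+iY_0$ there are $O(1)$ choices of $u$, and $O(1)$ choices of $u^*$ once $u,v$ are known. Hence
\[
H(X+iY_0)^n\ll1+\cN_{X_{22}}(\kappa,1/\kappa)\ll h(X_{22},\kappa^{-2})^{n/2}.
\]
If $h(X_{22},\kappa^{-2})>\eta$ with $\eta$ large, both components of a minimal vector are nonzero, because $|X_{22}|\ge1/\kappa$. By Lemma \ref{one}(2) this happens on a set of measure $O(L/(\kappa\eta))$. Moreover $h(X_{22},\kappa^{-2})\ll\kappa^2$. So $\int h(X_{22},\kappa^{-2})^{3/2}dX_{22}\ll L$, and this range contributes $\lesssim L^3$.
\end{proof}

\section{Dyadic Expansion of Degenerate Eisenstein Series}

\subsection{The expansion and its dual}
Let $\cZ(\Lambda,s)$ be the continuation of $\sum_{v\ne0}|v|^{-s}$, and put
\[
\cZ(\Lambda)=\cZ(\Lambda,\tfrac n2+iT)=2\zeta(\tfrac n2+iT)\,E(z,\tfrac12+it).
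\]
Note that $|\zeta(\frac n2+iT)|\asymp1$. Epstein's functional equation reads
\[
\cZ(\Lambda,\tfrac n2+s)=\gamma(s)\,\cZ(\Lambda^*,\tfrac n2-s),\qquad\gamma(s)=\pi^s\,\Gamma(\tfrac n4-\tfrac s2)/\Gamma(\tfrac n4+\tfrac s2),
\]
and $|\gamma(iT)|=1$. For $\phi$ in a bounded subset of $C_c^\infty(0,\infty)$ define
\[
\cZ_R(\Lambda;\phi)=\sum_{v\in\Lambda}|v|^{-n/2-iT}\phi(|v|/R).
\]
The lengths $R,R'$ always run over $2^\Z\sqrt T\cap[1/C,CT]$, where $C$ is a large constant. This set is preserved by $R\mapsto T/R$.

\begin{lem}\label{dual}
Up to a negligible error,
\[
\cZ_R(\Lambda;\phi)=\gamma(iT)\,\overline{\cZ_{T/R}(\Lambda^*;\phi^\dagger)},
\]
where $\phi^\dagger$ is independent of $R$, lies in a bounded subset of $C_c^\infty(0,\infty)$, and satisfies $\phi^\dagger(y)=\bar\phi(1/(2\pi y))+O(1/T)$. If $\sum_{j\in\Z}\phi(2^jy)=1$ for all $y>0$, then $\cZ-\sum_R\cZ_R$ is negligible.
\end{lem}

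\begin{proof}
By Mellin inversion, $\cZ_R=\frac1{2\pi i}\int_{(n)}\tilde\phi(s)R^s\cZ(\Lambda,\frac n2+iT+s)\,ds$. Move the line to $\Re s=-n$ and apply the functional equation. The pole at $s=\frac n2-iT$ and the range $|s|>T^\eps$ are negligible. In the remaining range, Stirling's formula gives an asymptotic expansion
\[
\gamma(iT+s)\sim\gamma(iT)(2\pi/T)^s\Big(1+\sum_{j\ge1}p_j(s)T^{-j}\Big)
\]
with polynomials $p_j$. Multiplying $\tilde\phi$ by a polynomial amounts to applying a differential operator to $\phi$. This proves the first claim.

For the second, apply the same argument with $R\asymp CT$ to a cutoff $\phi_0$ that equals $1$ near $0$. The pole at $s=0$ gives $\cZ(\Lambda)$. The dual sum involves $\phi_0-1$ and its derivatives at $T/(2\pi R|v^*|)$, and these vanish when $C$ is large.
\end{proof}

\subsection{Opening the square}
Fix a radial $\psi\ge0$ in $C_c^\infty(\mathfrak p)$, supported in the unit ball, with $\int\psi=1$ and $\hat\psi\ge0$. Assume that $r\to0$ and that
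\[
K:=rT\ge T^{1/4}.
\]
For functions on lattices put
\[
\langle F_1,F_2\rangle=\int_{\mathfrak p}\psi(P)\,F_1(\Lambda e^{rP})\,\overline{F_2(\Lambda e^{rP})}\,dP .
\]
Let $\theta\in[0,\pi/2]$ denote the angle between the lines through $v$ and $w$.

\begin{lem}\label{kernel}
We have
\begin{equation}\label{direct}
\langle\cZ_R,\cZ_{R'}\rangle=\sum_{v,w\in\Lambda}\frac{(|w|/|v|)^{iT}}{(|v||w|)^{n/2}}\,k\Big(\frac{|v|}R,\frac{|w|}{R'},\theta\Big).
\end{equation}
If $r^2T\le1$, then up to a negligible error also
\begin{equation}\label{mixed}
\langle\cZ_R,\cZ_{R'}\rangle=\sum_{v\in\Lambda,\,w\in\Lambda^*}(|v||w|)^{-n/2-iT}\,k^*\Big(\frac{|v|}R,\frac{R'|w|}{T},\theta\Big).
\end{equation}
Both kernels are supported where their first two arguments are $\asymp1$. Each partial derivative of a kernel that has order $j$ in $\theta$ is $O(K^j(1+K\theta)^{-B})$.
\end{lem}

\begin{proof}
Expand the sums, after applying Lemma \ref{dual} to $\cZ_{R'}$ in the case of \eqref{mixed}. As $\psi$ is radial, the integral over $P$ depends on the directions $\omega,\omega'$ of $v,w$ only through $\theta$. Put $\ell(P,\omega)=r^{-1}\log|\omega e^{rP}|$. Then $\ell=\omega P\omega^t+O(r)$, together with all derivatives.

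In \eqref{direct} the phase is $K(\ell(P,\omega')-\ell(P,\omega))$. This is $K$ times a linear form in $P$ of norm $\sqrt2\sin\theta$, up to an error whose $P$-derivatives are $O(Kr\theta)$. Partial integration gives the decay, and each $\theta$-derivative costs a factor $K$. In \eqref{mixed} the phase is $-K(\ell(P,\omega)+\ell(-P,\omega'))$. It has the same linear part. The remainder is $O(Kr)=O(1)$ with all derivatives, and can be put into the amplitude.
\end{proof}

We split \eqref{direct} as $\cD(R,R')+\cO(R,R')$, where $\cD$ contains the terms with $\theta=0$.

\section{Contribution of Non-Collinear Pairs}

In this section we prove the following estimate. Put $r_0=t^{-n/(2n-2)}$.

\begin{thm}\label{off}
Assume one of the following:
\begin{enumerate}
\item[(a)] $n\ge7$ and $r_0/\log t\le r\le r_0$;
\item[(b)] $n\in\{5,6\}$ and $r=t^{-\delta}$ with $\frac12<\delta<\delta_n$;
\item[(c)] $n\in\{3,4\}$ and $r=t^{-\delta}$ with $0<\delta<\delta_n$.
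\end{enumerate}
Then $\sum_{RR'\le T}|\cO(R,R')|=o(\log t)+O(t^{-n/2}r^{1-n})$.
\end{thm}

By symmetry let $R\le R'$. The pair $(R,R')$ is determined by the powers of two
\[
L=T/(RR')\ge1,\qquad M=R'/R\ge1 .
\]
Use a smooth dyadic partition in $\theta$ to write $\cO=\sum_\vt\cO_\vt$, where $\theta\asymp\vt$ in $\cO_\vt$. Put $\Delta=RR'\vt$.

\subsection{The trivial bound}

\begin{lem}\label{trivial}
We have $\cO_\vt\ll(T/L)^{n/2}\vt^{n-1}(1+K\vt)^{-B}$. Hence $\cO\ll(T/L)^{n/2}K^{1-n}$.
\end{lem}

\begin{proof}
A pair $(v,w)$ in $\cO_\vt$ is a basis of a sublattice of rank two and covolume $\asymp\Delta$. A shortest vector $u$ of this sublattice has dyadic size $a\ll\min(R,\sqrt\Delta)$. The sublattice is generated by $u$ together with any one of $\gg\Delta/a^2$ vectors of length $O(\Delta/a)$. So the number of sublattices is
\[
\ll\sum_aa^n(\Delta/a)^na^2/\Delta\ll\Delta^{n-1}\min(R^2,\Delta).
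\]
In each of them there are $O(1+R^2/\Delta)$ choices of the primitive vector $v$, and then $O(R'/R)$ choices of $w$. This gives $O((RR')^n\vt^{n-1})$ pairs.
\end{proof}

This proves case (c), where $T^{n/2}K^{1-n}$ is a negative power of $T$. From now on assume (a) or (b), so that $r^2T\le1$. Fix a small $\eps>0$ and put
\[
M_0=T^{1+\eps}K^{-2(n-1)/n},\qquad\text{so that}\qquad(T/M_0)^{n/2}K^{1-n}=T^{-n\eps/2}.
\]
In both cases $T^{1+2\eps}K^{-2}\le M_0\le KT^{-\eps}$. By Lemma \ref{trivial} we may assume that $L\le M_0$.

\subsection{Lengths that are far apart}

\begin{lem}\label{far}
The terms with $L\le M_0<M$ contribute $o(\log T)$ to the sum in Theorem \ref{off}.
\end{lem}

\begin{proof}
A collinear pair is $(jv_0,j'v_0)$ with $|v_0|\asymp R/j$ and $|j'|\asymp Mj$. So $\cD(R,R')\ll M^{1-n/2}$, and it suffices to bound \eqref{mixed}. We may restrict smoothly to $\theta\le\frac12$, and to $v\cdot w>0$ by symmetry. Insert $1=K\int\chi\big(K\log\frac{|w|}{\lambda|v|}\big)\frac{d\lambda}\lambda$, where $\chi$ is a bump function of integral one. With $V=LR/K$, and up to a negligible error, this gives
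\[
\langle\cZ_R,\cZ_{R'}\rangle\ll\frac{K}{(T/M)^{n/2}}\int_{\lambda\asymp L}|\Sigma(\lambda)|\frac{d\lambda}L,\qquad
\Sigma(\lambda)=\sum_{v\in\Lambda,\,w\in\Lambda^*}(|v||w|)^{-iT}\,W_\lambda\Big(\frac vR,\frac{w-\lambda v}V\Big).
\]
Here $W_\lambda(v',w')$ is a Lipschitz function supported in $|v'|\asymp1$, and it and its gradient are $O((1+|w'|)^{-B})$. Let $h=h(\lambda,L/K)\ll K/L$. Lemma \ref{one}(1) gives $\Sigma(\lambda)\ll(RV)^n+(RVh)^{n/2}$, where $RV=T/(MK)$.

The first term contributes $(T/M)^{n/2}K^{1-n}\le T^{-n\eps/2}$. By Lemma \ref{one}(3) the second contributes $O(L^{1-n/2})$, and the $\lambda$ with $h\le\eta K/L$ contribute only $O((\eta/L)^{n/2-1})$. For each $L$ there are $O(\log T)$ values of $R$. Fix a small $\eta>0$. At a total cost of $O(\eta\log T)$ we may thus assume
\[
L\le1/\eta,\qquad R\ge T^\eta,\qquad h>\eta K/L .
\]
Constants may now depend on $\eta$. The remaining $\lambda$ have measure $O(1/K)$. Also $V\le1$, so the trivial bound for $\Sigma(\lambda)$ is $O(R^n)$. It is enough to improve this to $o(R^n)$.

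A minimal vector $(v_0,w_0)$ has $|v_0|\asymp1$ and $|w_0-\lambda v_0|\ll1/K$. Shift $(v,w)$ by $j(v_0,w_0)$ and average over $1\le j\le J=R/\log R$. The arguments of $W_\lambda$ move by $O(J/R)$, which causes an error $o(R^n)$. The terms with $|w-\lambda v|>V\log T$ also give $o(R^n)$. For the other terms we show that $\sum_{j\le J}e^{-if(j)}=o(J)$, where
\[
f(j)=T\log|v+jv_0|+T\log|w+jw_0| .
\]
Write $|v+jv_0|=|v_0||j+c|$ and $|w+jw_0|=|w_0||j+c'|$ with $c,c'$ in the closed upper half plane. Then $|c|\asymp R$ and $c'/c=1+o(1)$. On $[0,J]$ we get
\[
f^{(k)}=\pm2(k-1)!\,T|c|^{-k}\big(\cos(k\arg c)+o(1)\big).
\]
Choose $k_0$ with $R^{-3/2}\le TR^{-k_0}\le R^{-1/2}$. Since $T^\eta\le R\le T^{1/2}$ we have $3\le k_0\ll1$. The functions $\cos k_0\varphi$ and $\cos(k_0+1)\varphi$ have no common zero. So for some $k\in\{k_0,k_0+1\}$ we have $|f^{(k)}|\asymp\nu$ with $R^{-5/2}\le\nu\le R^{-1/2}$. Van der Corput's test \cite[Theorem 5.13]{Ti} bounds the sum by
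\[
O\big(J\nu^{1/(2^k-2)}+J^{1-2^{2-k}}\nu^{-1/(2^k-2)}\big)=o(J).\qedhere
\]
\end{proof}

\subsection{Reduction to theta sums}
By Lemmas \ref{trivial} and \ref{far}, it remains to treat $\cO_\vt$ when
\[
L,M\le M_0,\qquad T^{-3/4}\le\vt\le T^\eps/K .
\]
In particular $L\vt\le1$ and $M\vt\le1$. Put
\[
D=T\vt=L\Delta,\qquad \Up=T\vt^2,\qquad N=R'\vt .
\]
Let $x=(x_1,x_2)$ range over positive numbers $x_1\asymp LM$, $x_2\asymp L/M$, and write $\Av$ for $L^{-2}\iint dx_1dx_2$. Put
\[
\beta=\sqrt{x_1/x_2}\asymp M,\qquad\lambda=\sqrt{x_1x_2}\asymp L .
\]
Define $Z_x=X+iY$ as follows, where $S$ has rows $v,w$:
\[
X[S]=-x_1|v|^2+x_2|w|^2,\qquad Y[S]=R^{-2}|v|^2+N^{-2}|w-\beta v|^2 .
\]
Then $\det Y=\Delta^{-2}$, and the norm at $Z_x$ is comparable to
\begin{equation}\label{normx}
\frac{|v|}R+\frac{|w-\beta v|}N+N|w^*-x_2w|+R\,|v^*+x_1v+\beta(w^*-x_2w)| .
\end{equation}

\begin{lem}\label{reduce}
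Up to a negligible error, $\cO_\vt\ll(1+K\vt)^{-B}\,T\vt^{n/2}\,\Av|\Theta(Z_x)|$, for theta sums whose weights $\Phi$ may depend on $x$.
\end{lem}

\begin{proof}
Restrict to $v\cdot w>0$. Partition the sum smoothly into $O(1/\vt)$ windows $|w|/|v|=\beta_0(1+O(\vt))$. In one window, everything except the factor $(|w|/|v|)^{iT}$ is $(RR')^{-n/2}(1+K\vt)^{-B}$ times an admissible weight $\Phi$ in the variables $v/R$ and $(w-\beta_0v)/N$. Put
\[
a=|v|^2/R^2\asymp1,\qquad b=(\beta_0^{-2}|w|^2-|v|^2)/(R^2\vt)\ll1 .
\]
Then $(|w|/|v|)^{iT}=\beta_0^{iT}e^{iD\varphi(a,b)}$, where
\[
\varphi=(2\vt)^{-1}\log(1+\vt b/a)=b/(2a)+O(\vt).
\]
The Hessian of $\varphi$ is uniformly nondegenerate. After multiplying by a fixed cutoff, we may therefore write $e^{iD\varphi}=\iint g(\sigma,\tau)e^{i(\sigma a+\tau b)}d\sigma\,d\tau$, with $g\ll1/D$ by stationary phase. As $D\ge T^{1/4}$, the region outside $\sigma\ll D$, $0<\tau\asymp D$ is negligible.

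Now $\sigma a+\tau b=\pi X[S]$, where $\pi x_1=(\tau/\vt-\sigma)/R^2$ and $\pi x_2=\tau/(\beta_0^2R^2\vt)$. Thus $\beta=\beta_0(1+O(\vt))$. So each $x$ comes from $O(1)$ windows, and the sum over $v,w$ is $\Delta^{n/2}$ times a theta sum at $Z_x$. Since $d\sigma\,d\tau\asymp(RR')^2\vt\,dx$, the factor in front of $(1+K\vt)^{-B}\Av|\Theta|$ is
\[
(RR')^{-n/2}\,\Delta^{n/2}\,D^{-1}(RR')^2\vt L^2=T\vt^{n/2}.\qedhere
\]
\end{proof}

\subsection{Folding by continued fractions}

\begin{prop}\label{fold}
We have $\Av|\Theta(Z_x)|^{6/n}\lesssim\Up+M$. Moreover $H(Z_x)\ll\Delta$ for almost every $x$ with $\Theta(Z_x)\ne0$.
\end{prop}

\begin{proof}
\emph{Reduction.} We may assume that $\beta$ is irrational. Let $p_j/q_j$ be its convergents, with $(p_{-1},q_{-1})=(1,0)$, so that $|q_j\beta-p_j|\le1/q_{j+1}$. Put $Q=(M\vt)^{-1/2}\ge1$ and $u_j=q_jw-p_jv$. If $Y[S]\le1$, then
\[
|u_j|\le q_jN+R/q_{j+1}=\sqrt\Delta\,(q_j/Q+Q/q_{j+1}).
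\]
Choose $k\ge0$ with $q_k\le Q<q_{k+1}$. Let $\kappa\ge1$ be a power of two with $\sqrt\kappa\asymp\min(Q/q_k,\,q_{k+1}/Q)$. Take $l=k-1$ if the minimum is the first entry, and $l=k+1$ otherwise. Then $|u_k|\ll\sqrt{\Delta/\kappa}$ and $|u_l|\ll\sqrt{\Delta\kappa}$.

The change from $(v,w)$ to $(u_k,u_l)$ lies in $GL_2(\Z)$ and has entries $\le T^{O(1)}$. Comparing determinants, we see that it turns $Y$ into a form comparable to $Y_\kappa=\diag(\kappa/\Delta,1/(\kappa\Delta))$. The terms of $\Theta$ have $u_k\ne0$. So $\Theta=0$ unless $\Delta\gg\kappa$, which we now assume. Counting points in the new basis gives $H\ll\Delta$. There are $O(\log T)$ values of $\kappa$, and we fix one.

\emph{Thickening.} Let $\rho=\min(1,1/\Up)$ and let $c>0$ be small. For $|\sigma|\le c\rho L/M$ consider the binary quadratic form
\[
X_\sigma(v,w)=X(v,w)+\sigma(w-\beta v)^2=(w-\beta v)\big((x_2+\sigma)w+(x_2-\sigma)\beta v\big).
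\]
Since $N^{-2}=L/(M\Up)$, we have $X_\sigma-X=O(Y)$. The determinant of $X_\sigma$ is $-\lambda^2$. The map $(x_1,x_2,\sigma)\mapsto X_\sigma$ is injective, because $\beta$ is the only positive root of $X_\sigma(1,\cdot)$. Its Jacobian has absolute value $\beta$.

Let $X'$ be the matrix of $X_\sigma$ in the coordinates $(u_k,u_l)$. Then $X'_{11}=X_\sigma(q_l,p_l)$ and $X'_{22}=X_\sigma(q_k,p_k)$. The factorization gives $X_\sigma(q_j,p_j)\ll Lq_j/q_{j+1}$ for $j\ge0$, and $X_\sigma(0,1)\ll L$. Together with the value of the determinant, this yields
\[
X'_{11},\,X'_{12}\ll L,\qquad X'_{22}\ll L/\kappa .
\]
By Lemma \ref{weyl} and the remark before it, $|\Theta(Z_x)|^{6/n}\ll H^*(X'+iY_\kappa)^3$ for every $\sigma$.

\emph{Multiplicity.} Given $X'$, the triple $(x_1,x_2,\sigma)$ is determined by a basis $e_1,e_2$ of $\Z^2$, of size $\le T^{O(1)}$, such that
\[
e_2^tX'e_2=x_2+\sigma\asymp L/M,\qquad e_1^tX'e_2=-\sigma\beta\ll\rho L .
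\]
Factor the form $X'$ as $\lambda\, l_1l_2$, where the linear forms $l_1,l_2$ have bounded coefficients and determinant $\pm2$. The vector $e_2$ lies in the region $l_1l_2\ll1$, $|l_1|+|l_2|\le T^{O(1)}$. This region is covered by $O(\log T)$ symmetric parallelograms of bounded area. As $e_2$ is primitive, there are $O(\log T)$ choices for it. Then $e_1$ is determined up to sign and multiples of $e_2$, which leaves $O(1+\rho M)$ choices.

Averaging over $\sigma$ and applying Proposition \ref{box}, we conclude that
\[
\Av|\Theta|^{6/n}\lesssim\frac{1+\rho M}{L^2\cdot(\rho L/M)\cdot M}\,L^3=\frac1\rho+M\ll\Up+M.\qedhere
\]
\end{proof}

This proves case (b) of Theorem \ref{off}. Indeed $\Up\le M_0$, so H\"older's inequality gives
\[
\cO_\vt\lesssim T\vt^{n/2}M_0^{n/6}\ll T^{(n+6)/6+O(\eps)}K^{-(5n-2)/6}.
\]
This is a negative power of $T$ when $\delta<(4n-8)/(5n-2)=\delta_n$. For the rest of the section assume (a).

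\subsection{Two refinements}
The first refinement compensates for the term $M$ in Proposition \ref{fold}.

\begin{lem}\label{unbal}
If $\Up\ge1$, then $H(Z_x)\ll D/M+h(\lambda,L\vt)$. If $1\le\Up\le M$, then for each fixed $\lambda$
\[
\frac1M\int_{\beta\asymp M}H(Z_x)^2\,d\beta\lesssim L+\frac M\Up .
\]
\end{lem}

\begin{proof}
Put $V=LR\vt\asymp x_2N$. Then $VN=\Up\ge1$, $RV=D/M\ge1$ and $V^2=L\Up/M$. Introduce the coordinates
\[
e=w^*-\lambda v,\qquad p=v+\frac e{2\lambda},\qquad p^*=v^*-\lambda w,\qquad e^*=w+\frac{p^*}{2\lambda},
\]
which do not involve $\beta$. The last vector in \eqref{normx} equals $p^*+2\lambda\beta p$. We also have
\[
e=(w^*-x_2w)+x_2(w-\beta v),\qquad e^*-\frac{\beta e}{2\lambda}=\frac{p^*+2\lambda\beta p}{2\lambda}-\frac{w^*-x_2w}{x_2}.
\]
So \eqref{normx} is comparable to
\begin{equation}\label{pe}
\frac{|p|}R+R\,|p^*+2\lambda\beta p|+\frac{|e|}V+V\Big|e^*-\frac{\beta e}{2\lambda}\Big| .
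\end{equation}
On the unit ball, $|v|\ll R$ and $|w^*-\lambda v|\ll V$. If $v=w^*=0$, then $|w|\ll1/V$ and $|v^*-\lambda w|\ll1/R$. The first claim now follows as in \eqref{fibre}.

If $M\ge\Up$, then $V/\lambda\asymp R\vt=(\Up/LM)^{1/2}\le1$. So on a $\beta$-interval of length $1/(2\lambda)$ we may freeze $\beta$ in the last term of \eqref{pe}. Apply Lemma \ref{moment} with $m=1$ to the variables $(p,p^*)$. It shows that the mean of $H^2$ over the interval is $\lesssim H_0^2$, where $H_0^n$ is the number of points in the unit ball of \eqref{pe} with $R$ replaced by $1$. In that ball $|v|\ll1$, so there are $O((1+V)^n)$ choices of $(v,w^*)$. When $v=w^*=0$ we have $|w|\ll1+1/V$ and $|v^*-\lambda w|\ll1$. Hence $H_0^2\ll(V+1/V)^2\ll L+M/\Up$.
\end{proof}

The second refinement removes the factor $T^\eps$ where the height is nearly maximal. Put
\[
\cE=T^{n/2-1}\vt^{n-1}=T^{-1/2}\Up^{(n-1)/2}.
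\]

\begin{lem}\label{major}
There is $\eta=\eta(n)>0$ such that, if $\Up\ge\max(M,T^{1/n})$, then
\[
T\vt^{n/2}\,\Av\big(|\Theta(Z_x)|\,\mathbf 1_{H(Z_x)>DT^{-\eta}}\big)\ll\cE\,\max(L,M)^{2-n/2}.
\]
\end{lem}

\begin{proof}
Write $F\preceq G$ for $F\ll T^{O(\eta)}G$. Suppose that $\Theta(Z_x)\ne0$ and $H(Z_x)>DT^{-\eta}$. Proposition \ref{fold} gives $H\ll D/L$. Lemma \ref{unbal} gives $H\ll D/M$, since $1/\vt=D/\Up\le D/M$. So $L,M\preceq1$. Up to factors $T^{O(\eta)}$, both $R,R'$ equal $T^{1/2}$, and both $R\vt,N$ equal $\Up^{1/2}\ge T^{1/(2n)}$.

\emph{Structure.} The unit ball of \eqref{normx} projects into each of the boxes
\[
\{|v|\ll R,\ |v^*+x_1v|\ll1/(R\vt)\},\qquad\{|w|\ll R',\ |w^*-x_2w|\ll1/N\}.
\]
The fibres contain $\preceq\Up^{n/2}$ lattice points. So each box contains $\succeq D^n\Up^{-n/2}=T^{n/2}$ of them.

The successive minima of the second box satisfy $\lambda_j\lambda_{2n+1-j}\asymp\vt$ and $\lambda_1\succeq T^{-1/2}$. It contains $\asymp\prod_{j\le n}\max(1/\lambda_j,1/\vt)$ points, and $1/\vt\le T^{1/2-1/(2n)}$. For small $\eta$ this forces $\lambda_n\preceq T^{-1/2}$, and then $\lambda_{n+1}>1$. Thus all lattice points of the box lie in the real span of $n$ independent vectors $(w_j,w_j^*)$ with
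\[
|w_j|\preceq1,\qquad|w_j^*-x_2w_j|\preceq1/D .
\]
The $w_j$ are independent. Otherwise an integer relation with coefficients $\preceq1$ would produce a nonzero vector of $\Lambda^*$ of length $\preceq1/D$. So the span is the graph $w^*=w\cS_2$ of a matrix with $\|\cS_2-x_2\|\preceq1/D$. This matrix is symmetric, because the integers $w_i\cdot w_j^*-w_j\cdot w_i^*$ are $\preceq1/D$.

The lattice $\Lambda(\cS_2)=\{w\in\Lambda:w\cS_2\in\Lambda^*\}$ has index $\preceq 1$ in $\Lambda$. Call this index $q(\cS_2)^n$. In the same way $v^*=-v\cS_1$ on the first box, where $\cS_1$ is symmetric, $\|\cS_1-x_1\|\preceq1/D$ and $q(\cS_1)\preceq1$.

\emph{Integration for fixed $\cS_1,\cS_2$.} Now $\beta$ varies by $\preceq1/D$, so in \eqref{normx} we may replace it by a constant $\beta_0$. Then $H^n$ is bounded by the number of $(v,w)\in\Lambda(\cS_1)\times\Lambda(\cS_2)$ with
\[
|v|\ll R,\quad|w-\beta_0v|\ll N,\quad|w(\cS_2-x_2)|\ll\frac1N,\quad|v(x_1-\cS_1)+\beta_0w(\cS_2-x_2)|\ll\frac1R .
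\]
This convex body contains a ball of radius $\succeq\Up^{1/2}$, while the lattice has covering radius $\preceq1$. So the count is $\ll(q(\cS_1)q(\cS_2))^{-n}$ times the volume.

Let $s_j$ and $s_j'$ be the eigenvalues of $\cS_2$ and of $\cS_1-\beta_0^2\cS_2$. Integrating first over $v$ with $w$ fixed, or over $v$ with $w-\beta_0v$ fixed, we bound the volume by each of
\[
\Delta^n\prod_{j}\big(1+R'N|x_2-s_j|\big)^{-1},\qquad\Delta^n\prod_j\big(1+R^2|x_1-\beta_0^2x_2-s'_j|\big)^{-1}.
\]
Take the geometric mean and apply H\"older's inequality in each of the variables $x_2$ and $x_1-\beta_0^2x_2$. Since $(1+|s|)^{-n/4}$ is integrable and $L^2R'NR^2=TD$, the pair $\cS_1,\cS_2$ contributes
\[
\ll\Delta^{n/2}(TD)^{-1}\big(q(\cS_1)q(\cS_2)\big)^{-n/2}
\]
to $\Av H^{n/2}$.

\emph{Summation.} Consider the matrices $\cS$ that occur near scalars $x\asymp x_0$, where $x_0$ is $LM$ or $L/M$. Two distinct ones differ by $\succeq1$, since both map a sublattice of index $\preceq1$ into $\Lambda^*$. So the intervals of length $\ell=D^{-1/2}$ about the corresponding scalars are disjoint. If $q(\cS)\le q$, Minkowski's theorem gives $0\ne w\in\Lambda(\cS)$ with $|w|\ll q$. Then $w^*=w\cS\ne0$, so $qx_0\gg1$, and $|w^*-xw|\ll q\ell$ on the whole interval. By Lemma \ref{one}(2) there are $O(x_0q^2)$ such $\cS$. Hence
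\[
\sum_\cS q(\cS)^{-n/2}\ll x_0\min(1,x_0)^{n/2-2}.
\]
Altogether the left side in the lemma is
\[
\ll T\vt^{n/2}\Delta^{n/2}(TD)^{-1}L^2\min(1,L/M)^{n/2-2}=\cE\max(L,M)^{2-n/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{off} in case (a)}
Take $\eps$ small in terms of $n$ and $\eta$. We have
\[
L,M\le T^{2/n+2\eps},\qquad\vt\le T^{-5/12+2\eps},\qquad\Up\le T^{1/(n-1)+3\eps},\qquad\cE\le T^{O(\eps)}.
\]
By Lemma \ref{weyl} and Proposition \ref{fold}, the points $x$ with $H(Z_x)\ll H_1$ contribute
\begin{equation}\label{cap}
\lesssim T\vt^{n/2}(\Up+M)H_1^{n/2-3}=\cE\,(1+M/\Up)\,(H_1/D)^{n/2-3}
\end{equation}
to $T\vt^{n/2}\Av|\Theta|$. The choice $H_1=D$ covers all $x$ that contribute.

\textbf{Case 1:} $\Up<1$. With $H_1=D$, the bound \eqref{cap} is $O(MT^{-1/2})$.

\textbf{Case 2:} $1\le\Up\le M$. By \eqref{cap}, the points with $H\ll D/M$ contribute $\ll T^{-1/(n-1)+O(\eps)}M^{4-n/2}$. This is a negative power of $T$; for $n=7$ it is at most $T^{-1/6+1/7+O(\eps)}$. At the other points Lemma \ref{unbal} gives $H\ll h(\lambda,L\vt)\ll1/(L\vt)$. There we use $H^{n/2}\ll H^2h^{n/2-2}$. We integrate over $\beta$ by Lemma \ref{unbal}, and then over $\lambda$ by Lemma \ref{one}(3). The result is
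\[
\lesssim T\vt^{n/2}\Big(L+\frac M\Up\Big)(L\vt)^{3-n/2}\le T\vt^3L^{1/2}+M\vt\ll T^{O(\eps)}\big(T^{-1/4+1/7}+T^{2/7-5/12}\big).
\]

\textbf{Case 3:} $\Up>M$. If $\Up<T^{1/n}$, then \eqref{cap} with $H_1=D$ is $O(T^{-1/(2n)})$. Otherwise the points with $H\le DT^{-\eta}$ contribute $O(T^{-\eta/2+O(\eps)})$, and Lemma \ref{major} handles the rest.

There are $O(\log^3T)$ triples $(L,M,\vt)$. So all contributions other than that of Lemma \ref{major} add up to $o(1)$. By Lemma \ref{reduce}, the remaining total is
\[
\ll\sum_{L,M,\vt}(1+K\vt)^{-B}\,T^{n/2-1}\vt^{n-1}\max(L,M)^{2-n/2}\ll T^{n/2-1}K^{1-n}\asymp t^{-n/2}r^{1-n}.
\]
This proves Theorem \ref{off}.\qed

\section{Main Term and Optimality}

\subsection{Main term from collinear pairs}
Write $E$ for $E(\cdot,\frac12+it)$.

\begin{thm}\label{smooth}
Under the hypotheses of Theorem \ref{off}, and uniformly in $\Lambda$,
\[
\langle E,E\rangle=\Big(\frac1{\xi(n)}+o(1)\Big)\log t+O(t^{-n/2}r^{1-n}).
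\]
\end{thm}

\begin{proof}
Take a real $\phi$ with $\sum_j\phi(2^jy)=1$. By Lemma \ref{dual}, $\langle\cZ,\cZ\rangle$ equals $\sum_{R,R'}\langle\cZ_R,\cZ_{R'}\rangle$ up to a negligible error. Put $W(y,y')=\sum_{RR'\le T}\phi(y/R)\phi(y'/R')$. At lengths of nonzero lattice vectors, this bounded function equals $1$ when $yy'/T$ is small and $0$ when $yy'/T$ is large. The sum $\sum_{RR'\le T}\cD(R,R')$ is the $\psi$-average of
\[
2\sum_{j,j'\ge1}j^{-n/2-iT}j'^{-n/2+iT}\sum_{v\in\Lambda e^{rP}\text{ primitive}}|v|^{-n}\,W(j|v|,j'|v|).
\]
The unit sphere has area $2\pi^{n/2}/\Gamma(n/2)$, and primitive vectors have density $1/\zeta(n)$. So the sum of $|v|^{-n}$ over primitive $|v|\le y$ is $\frac2{\xi(n)}\log y+O(1)$ for $y\geq 1$. The inner sum above is therefore $\xi(n)^{-1}\log T+O(\log 2jj')$, and
\[
\sum_{RR'\le T}\cD(R,R')=\frac2{\xi(n)}\,|\zeta(\tfrac n2+iT)|^2\log T+O(1).
\]
Theorem \ref{off} bounds the corresponding terms $\cO(R,R')$.

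If $RR'>T$, apply Lemma \ref{dual} to both factors. Since $(\Lambda e^{rP})^*=\Lambda^*e^{-rP}$ and $\psi$ is even, we obtain the conjugate of the same kind of sum for $\Lambda^*$ and $\phi^\dagger$, over $RR'<T$. It has the same asymptotic formula. Add the two halves and divide by $4|\zeta(\frac n2+iT)|^2$.
\end{proof}

\begin{proof}[Proof of equidistribution in Theorems \ref{main} and \ref{low}]
Put $r_*=(t^{n/2}\log t)^{-1/(n-1)}$, so that \eqref{crit} means $r/r_*\to\infty$. For $n\ge7$ let $r'=\min(r_0,\sqrt{rr_*})$. For $n\le6$ let $r'=t^{-\delta'}$, with $\delta'\in(\delta,\delta_n)$ close to $\delta_n$. In either case $r'=o(r)$.

Let $\mathcal MF(g)=\int\psi(P)F(ge^{r'P})dP$. Theorem \ref{smooth} at scale $r'$ gives $\mathcal M|E|^2\sim\xi(n)^{-1}\log t$, locally uniformly. The operator $\mathcal M$ is self-adjoint and averages over distances $O(r')$ in $X_n$. Let $A^+$ and $A^-$ be the outer and inner $O(r')$-neighbourhoods of $A_{g,r}$. Then $\mathcal M\mathbf 1_{A^-}\le\mathbf 1_{A_{g,r}}\le\mathcal M\mathbf 1_{A^+}$, and so
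\[
\int_{A^-}\mathcal M|E|^2\le\mu_{n,t}(A_{g,r})\le\int_{A^+}\mathcal M|E|^2 .
\]
Since $A$ is Jordan measurable and $r'=o(r)$, we have $\Vol(A^\pm)\sim\Vol(A_{g,r})$. This gives \eqref{que}.
\end{proof}

\subsection{Large values}
Blomer \cite[Theorem 2]{Bl} showed that $|E|\gg t^{n/4-1/2}$ at the lattice $\Z^n$ along a sequence of $t$. We need such a bound for all large $t$, and obtain it by using several lattices.

\begin{prop}\label{large}
Let $n\ge5$. There is a finite set $\mathcal F\subset X_n$ such that $\max_{z\in\mathcal F}|E(z,\frac12+it)|\gg t^{n/4-1/2}$ for all large $t$.
\end{prop}

\begin{proof}
Write $e(x)=e^{2\pi ix}$. Let $N=N_0!$ with $N_0\ge4$ a large constant. By the four squares theorem there is $v_0\in\Z^n$ with first coordinate $1$ and $|v_0|^2=2N$. Put
\[
\mathcal K=\{jv_0+Ny:\ (j,N)=1,\ y\in\Z^n\},\qquad \Lambda_d=\Z\,dv_0+N\Z^n\quad(d\mid N).
\]
Then $\mathbf 1_{\mathcal K}=\sum_{d\mid N}\mu(d)\mathbf 1_{\Lambda_d}$. Let $\mathcal F$ consist of the lattices $\Lambda_d$, rescaled to covolume one. The form $m(v)=|v|^2/(2N)$ is integer valued on each $\Lambda_d$, because
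\[
m(jv_0+Ny)=j^2+j\,v_0\cdot y+\tfrac N2|y|^2 .
\]
It suffices to show that the continuation of $\sum_{v\in\mathcal K}m(v)^{-s}$ is $\gg T^{n/4-1/2}$ at $s=\frac n4+\frac{iT}2$.

For $x=a/q$ in lowest terms let $G(x)$ be the mean value of $e(x\,m(v))$ over $\mathcal K$. Suppose that a prime $p$ divides both $q$ and $N$. Adding $q/p$ to $y_1$ multiplies $e(x\,m(v))$ by $e(aj/p)\ne1$, so $G(x)=0$. If $(q,N)=1$, then $G(x)$ is a normalized Gauss sum and $|G(x)|\le q^{-n/2}$. Thus $G=1$ on $\Z$, and $G(a/q)=0$ for $1<q\le N_0$.

The theta series of a positive integral form in $n\ge5$ variables is the sum of a cusp form of weight $n/2$ and an Eisenstein series whose coefficients are given by the singular series \cite{Si}, \cite[Chapter 11]{Iw}. Applying this to each $\Lambda_d$, we get for $l\ge1$
\[
\#\{v\in\mathcal K:m(v)=l\}=c\,l^{n/2-1}\sum_{x\in\Q/\Z}G(x)e(-lx)+b(l),
\]
where $c>0$ and the $b(l)$ are the coefficients of a cusp form on a congruence subgroup. By the convexity bound, $\sum b(l)l^{-s}\ll T^{1/2+\eps}$ at our point $s$. This is $o(T^{n/4-1/2})$.

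Put $w=\frac n2-s$. For $x\notin\Z$ the series $\sum_{l\ge1}e(-lx)l^{w-1}$ extends to an entire function of $w$. For any $c'>1$ it is $O(\operatorname{dist}(x,\Z)^{-c'})$, locally uniformly in $\Re w<c'$. Taking $\frac n4<c'<\frac n2-1$, we see that the sum over $x$ can be continued term by term to $w=\frac n4-\frac{iT}2$. There Hurwitz's formula turns the Eisenstein part into
\[
c\,\Gamma(w)\sum_{x\in\Q,\ x\ne0}G(x)(2\pi ix)^{-w}.
\]
By Stirling's formula the terms with $x>0$ are exponentially small. The terms with $x<0$ give a factor of size $\asymp T^{n/4-1/2}$ times
\[
\sum_{x<0}G(x)|x|^{-w}=\zeta(w)+O\Big(\sum_{q>N_0}\sum_{a\ge1}(aq)^{-n/4}\Big).
\]
Since $|\zeta(w)|\ge1/\zeta(n/4)$, this is bounded away from zero once $N_0$ is large.
\end{proof}

\begin{proof}[Proof that \eqref{crit} is necessary for $n\ge5$]
Let $\varphi(P)$ be the mean of $|\omega e^{rP}|^{-n/2-iT}$ over unit vectors $\omega$. The mean of $\cZ(\Lambda k e^{rP})$ over $k\in SO(n)$ is $\cZ(\Lambda)\varphi(P)$. This is clear in the region of absolute convergence, and extends by continuation. By Cauchy--Schwarz,
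\[
\langle E,E\rangle\ge|E(z,\tfrac12+it)|^2\int\psi|\varphi|^2\,dP=|E(z,\tfrac12+it)|^2\iint k_0(\theta)\,d\omega\,d\omega',
\]
where $k_0$ is the kernel of \eqref{direct} without the weights $\phi$. The proof of Lemma \ref{kernel} shows that $k_0(\theta)\ll(1+K\theta)^{-B}$. It also shows that $k_0(\tau/K)$ tends to the value of $\hat\psi$ at radius $\sqrt2\,\tau$, which is nonnegative and equals $1$ at $\tau=0$. By dominated convergence, $K^{n-1}\iint k_0$ tends to a positive constant depending only on $n$ and $\psi$. So for large $t$
\begin{equation}\label{peak}
\langle E,E\rangle\gg(rt)^{1-n}\,|E(z,\tfrac12+it)|^2 .
\end{equation}

Fix a small $c>0$ and apply \eqref{peak} at scale $cr_*$, at the point given by Proposition \ref{large}. For every large $t$ we find a ball of radius $cr_*$, centred in $\mathcal F$, on which the mean of $|E|^2$ is $\gg c^{1-n}\log t$. The implied constant does not depend on $c$.

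Suppose that QUE holds at a scale $r$, and that $r\le Cr_*$ along a sequence $t\to\infty$. Cover our ball, with bounded overlap, by balls of radius $cr/C$. Applying \eqref{que} to these shows that the same mean is $O(\log t)$ for large $t$ in the sequence, again with a constant independent of $c$. For small $c$ this is a contradiction. The proofs of Theorems \ref{main} and \ref{low} are complete.
\end{proof}

\end{document}
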